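# BAHADUR OPTIMAL COMBINATION OF CONFIDENCE DISTRIBUTIONS FROM OVERLAPPING SOURCES

Claude

*Autonomous unpublished manuscript*

The double exponential rule of Singh, Xie and Strawderman combines a fixed number of independent confidence distributions and attains, in both tails, the largest possible Bahadur slope. This paper solves the same problem for studies that share data in an arbitrary known pattern. The largest possible slope is the value of a linear program, and one explicit rule attains it in both tails. The result follows from finite-sample bounds and allows the number of studies to grow, under a condition that cannot be relaxed in general. The main tool is a version of Finner's inequality in which the weights may depend on the data. The optimal rule is conservative, and we determine for which patterns an exact monotone rule can match it.

**1. Introduction and motivations.** A confidence distribution (CD) for a real parameter is a random continuous distribution function $H$ whose value at the true parameter $\theta_0$ is $U(0,1)$ distributed. Consider a sequence of experiments indexed by $n$, for instance the total sample size. The *Bahadur slope* of $H$ at $y$ is the almost sure limit of $-n^{-1}\log H(y)$ if $y<\theta_0$, and of $-n^{-1}\log\{1-H(y)\}$ if $y>\theta_0$.

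Singh, Xie and Strawderman (2005) combined CDs $H_1,\dots,H_L$ by rules of the form

$$H_c(y)=C(H_1(y),\dots,H_L(y)),\qquad C:[0,1]^L\to[0,1]\text{ nondecreasing}.\tag{1.1}$$

Their Theorem 3.2 concerns a fixed number of independent CDs with slopes $s_1,\dots,s_L$. It shows that no combined CD has slope above $\sum_j s_j$, and that this value is attained in both tails by

$$H_{DE}(y)=DE_L\Big(\sum_j DE^{-1}(H_j(y))\Big).$$

Here $DE$ is the standard double exponential distribution function and $DE_L$ is its $L$-fold convolution. The corresponding theorem for $p$-values is due to Littell and Folks (1973). Further optimal rules are given by Berk and Cohen (1979) and Fang, Chang and Tseng (2022), and weighted combinations of CDs by Xie, Singh and Strawderman (2011). These results all assume independence.

Studies often reuse subjects, controls or registries [Zhang, Friede and Mathes (2026)]. One remedy is a joint normal approximation [Lin and Sullivan (2009)], which requires knowing how each study was analyzed. Another is to allow arbitrary dependence [Vovk, Wang and Wang (2022)], which discards whatever independence remains. We ask what can be achieved from the CDs and the pattern of overlap alone.

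Let $Z_1,\dots,Z_m$ be independent *units*, such as subjects or databases. Study $j$ uses the units in a nonempty set $B_j\subset\{1,\dots,m\}$, and $(B_1,\dots,B_L)$ is the *design*. A *model* consists of independent random elements $Z_b$, in arbitrary spaces, and continuous distribution functions $H_j$ on $\mathbb R$, each a function of $(Z_b)_{b\in B_j}$. Auxiliary randomization is counted as part of a unit. The model is *exact* if every $H_j$ is a CD for the same $\theta_0$. A random variable $U\in[0,1]$ is a *$p$-variable* if $P(U\le\alpha)\le\alpha$ for all $\alpha\in(0,1)$.

DEFINITION 1.1. A *rule* is a measurable map from $(H_1,\dots,H_L)$ to a nondecreasing function $H_c:\mathbb R\to[0,1]$. It is *valid* for a design if, for every model, every $y$ and $0<\alpha<1/2$:

(i) $P(H_c(y)\le\alpha)\le\alpha$ whenever all $H_j(y)$ are $p$-variables;

(ii) $P(1-H_c(y)\le\alpha)\le\alpha$ whenever all $1-H_j(y)$ are $p$-variables.

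Thus a valid rule turns conservative confidence bounds into conservative confidence bounds. It may use the entire input curves. For a rule of the form (1.1), validity need only be checked at $\theta_0$ in exact models, because a $p$-variable dominates its randomized probability integral transform. In particular, the rules of Singh, Xie and Strawderman are valid when the $B_j$ are disjoint.

Section 2 introduces the linear program. Section 3 contains the main result, which finds the optimal slope among all valid rules without assuming independence or a fixed $L$. Section 4 treats rules that return an exact CD, and Section 5 gives two examples. Proofs are collected in the Appendix.

**2. Fractional packings and examples of designs.** The *fractional packings* of a design form the polytope

$$\mathcal W=\Big\{w\in[0,\infty)^L:\ \sum_{j:\,b\in B_j}w_j\le1\text{ for every unit }b\Big\}.$$

For $x\in[0,\infty)^L$, put

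$$\nu(x)=\max_{w\in\mathcal W}\sum_jw_jx_j=\min\Big\{\sum_bz_b:\ z\ge0,\ \sum_{b\in B_j}z_b\ge x_j\text{ for all }j\Big\}.\tag{2.1}$$

The second equality is linear programming duality. Set $\nu(x)=\infty$ if some $x_j=\infty$. Two constants of the design are used throughout:

$$W=\nu(1,\dots,1)\in[1,L],\qquad \ell=\log(1+L/W)\ge\log2.$$

A *matching* is a set of studies with pairwise disjoint $B_j$. Let $\nu_0(x)=\max_M\sum_{j\in M}x_j$, where $M$ ranges over matchings. Clearly $\nu_0\le\nu$.

EXAMPLE 2.1. *Independent studies.* If the $B_j$ are disjoint, then $\nu(x)=\nu_0(x)=\sum_jx_j$ and $W=L$.

EXAMPLE 2.2. *The triangle.* Let three studies use the three pairs of three units. Then $\nu_0(x)=\max_jx_j$, whereas $\nu(x)=\max\{x_1,x_2,x_3,(x_1+x_2+x_3)/2\}$.

EXAMPLE 2.3. *Bounded reuse.* Suppose we know only that no unit enters more than $k$ studies, where $k\le L$. After grouping units, this is covered by the design with one unit for each set of $k$ studies. For that design,

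$$\nu(x)=\max\Big\{\max_jx_j,\ \frac1k\sum_jx_j\Big\}.$$

Both terms come from feasible weights. Conversely, if the right side is 1, then $x$ is a convex combination of indicators of sets of at most $k$ studies, so $\nu(x)\le1$. The case $k=L$ is arbitrary dependence.

Finner (1992) proved that, for nonnegative functions $f_j$ of $(Z_b)_{b\in B_j}$ and a *fixed* $w\in\mathcal W$,

$$E\prod_jf_j^{w_j}\le\prod_j(Ef_j)^{w_j}.\tag{2.2}$$

Tail bounds for sums with fixed weights were derived from (2.2), or from its entropy form, by Gavinsky, Lovett, Saks and Srinivasan (2015), Pelekis, Ramon and Wang (2015) and Wang, Guo and Ramon (2017). In our problem the best weights depend on $y$ and on the unknown slopes, so they must be chosen from the data.

**3. Combination of CDs through a linear program.**

3.1. *The rule and its Bahadur efficiency.* Define

$$A^-(y)=\nu\big((-\log H_j(y))_{j\le L}\big),\qquad A^+(y)=\nu\big((-\log\{1-H_j(y)\})_{j\le L}\big).$$

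For independent studies these are the two one-sided Fisher statistics, which also underlie Pearson's test [Owen (2009)]. To calibrate them, let

$$I(t;W,\ell)=\begin{cases}(t/W-\ell)_+,&(W-1)t\le W^2\ell,\\[2pt] \big(\sqrt t-\sqrt{(W-1)\ell}\,\big)^2,&(W-1)t>W^2\ell.\end{cases}\tag{3.1}$$

This function is continuous, nondecreasing in $t$, and nonincreasing in $W$ and $\ell$. Put $\tau(t)=t-W-W\log(t/W)$ for $t>W$ and $\tau(t)=0$ otherwise, and let $R(t)=I(\tau(t);W,\ell)$. The proposed rule is

$$H_{LP}(y)=DE\Big([R(A^+(y))-\log2]_+-[R(A^-(y))-\log2]_+\Big),\tag{3.2}$$

with $R(\infty)=\infty$ and $\infty-\infty=0$. It is always nondecreasing. It is a continuous distribution function unless one input equals 0 where another equals 1, in which case $H_{DE}$ is undefined.

THEOREM 3.1. *The following hold for every design.*

(a) *Every valid rule satisfies, for all inputs and all $y$,*

$$H_c(y)\ge\min\{\tfrac12,e^{-A^-(y)}\},\qquad 1-H_c(y)\ge\min\{\tfrac12,e^{-A^+(y)}\}.$$

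(b) *The rule $H_{LP}$ is valid. In every exact model there is a random variable $\xi$, with $P(\xi>t)\le e^{-t}$ for $t>0$, such that almost surely*

$$\begin{aligned}-\log H_{LP}(y)&\ge R(A^-(y))-\xi&&\text{for all }y\le\theta_0,\\ -\log\{1-H_{LP}(y)\}&\ge R(A^+(y))-\xi&&\text{for all }y\ge\theta_0.\end{aligned}$$

(c) *$R(t)\ge t-4\sqrt{W\ell t}$ for $0\le t<\infty$.*

The asymptotic consequence does not require the inputs to have slopes.

COROLLARY 3.2. *Consider designs and exact models indexed by $n$, with*

$$W\log(1+L/W)=o(n).\tag{3.3}$$

*Almost surely, for all $y<\theta_0$ and every sequence of valid rules,*

$$\limsup_n\frac{-\log H_c(y)}n\le\limsup_n\frac{A^-(y)}n=\limsup_n\frac{-\log H_{LP}(y)}n.$$

*The same holds with $\liminf$, and for the right tail with $A^+$. In particular, if the design is fixed and the inputs have slopes $s=(s_1,\dots,s_L)$ at $y\ne\theta_0$, then $H_{LP}$ has slope $\nu(s)$ at $y$, and no valid rule has a larger slope.*

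For independent studies $\nu(s)=\sum_js_j$, the bound of Singh, Xie and Strawderman, and (3.3) allows any $L=o(n)$. In general $W\le m/\min_j|B_j|$. So when $n$ is the number of units, (3.3) holds as soon as $\log(1+L)=o(\min_j|B_j|)$.

The validity of $H_{LP}$ rests on the next inequality. It brings a maximum over the weights inside the expectation in (2.2), at a cost that does not depend on the number of units.

THEOREM 3.3. *Let $f_j\ge0$ be a function of $(Z_b)_{b\in B_j}$ with $Ef_j\le1$. For $1<\mu\le W$,*

$$E\max_{w\in\mathcal W}\prod_jf_j^{\,w_j/\mu}\le\Big(1+\frac LW\Big)^{(W-1)/(\mu-1)}.\tag{3.4}$$

*Moreover, for any $W\ge1$, if each $X_j\ge0$ is a function of $(Z_b)_{b\in B_j}$ and $e^{-X_j}$ is a $p$-variable, then*

$$P(\nu(X)\ge t)\le e^{-R(t)},\qquad t\ge0.\tag{3.5}$$

REMARK 3.1. If $\mathcal W$ has $V$ vertices, then (2.2) and a union bound give $P(\nu(X)\ge t)\le Ve^{-\tau(t)}$. Hence $R$ may be replaced by $\max\{R,\tau-\log V\}$. For a fixed design this reduces the loss in Theorem 3.1(c) to $W\log t+O(1)$. This simpler bound does not suffice under (3.3), because $V$ can be exponential in $L$ while $W$ stays bounded.

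3.2. *Sharpness when there are many studies.* Condition (3.3) cannot be weakened in general. Take $W$ independent uniform units, each of which is the only unit of $K$ studies, so that $L=WK$. Fix $y<\theta_0$. Let the $i$th study on unit $b$ report a curve equal to $Z_b+i/K \pmod 1$ throughout $[y,\theta_0]$. The inputs are uniform at $y$, so every valid rule has slope 0 there. But $A^-(y)$ is $W\log K$ plus a Gamma$(W)$ variable, and exceeds $W\ell/2$ with probability at least $1/2$. For these designs, therefore, a valid rule can always match $A^-(y)/n$ only if (3.3) holds.

When $W$ is bounded and $L$ grows exponentially, the loss can be found exactly. The answer is the function (3.1), including its change of form.

THEOREM 3.4. *Fix $W_*>1$, $r>0$, $v>0$ and $y<\theta_0$, and put $I_*=I(v;W_*,r)$. Consider sequences of designs with $W\le W_*$ and $L\le e^{rn}$.*

(a) *For every such sequence and all exact models, almost surely on the event $\{\liminf A^-(y)/n\ge v\}$,*

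$$\liminf_n\,-n^{-1}\log H_{LP}(y)\ge I_*.$$

(b) *For each $\delta>0$ there is such a sequence of designs with the following property. For every sequence of valid rules there are exact models in which $A^-(y)\ge vn$ for all large $n$ and, almost surely,*

$$\limsup_n\,-n^{-1}\log H_c(y)\le I_*+\delta.$$

Thus $H_{LP}$ remains optimal in this range, in the minimax sense.

**4. Combination of CDs with an exact output.** Call a rule (1.1) *exact* for a design if $H_c(\theta_0)$ is $U(0,1)$ in every exact model. For independent studies, exactness costs nothing. With overlap, it replaces fractional packings by matchings.

THEOREM 4.1. *Every exact rule satisfies, for all $u\in[0,1]^L$,*

$$C(u)\ge L^{-L}\min_M\prod_{j\in M}u_j,\qquad 1-C(u)\ge L^{-L}\min_M\prod_{j\in M}(1-u_j),$$

*where $M$ ranges over matchings. For a fixed design, its slope is therefore at most $\nu_0(s)$.*

If $s$ were known, $H_{DE}$ applied to the best matching would attain $\nu_0(s)$. Whether one exact rule can attain it for all $s$ depends on the presence of an *isolated* study, that is, one that shares no unit with any other.

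Suppose study 1 is isolated. Let $\mathcal M$ be the set of maximal matchings among studies $2,\dots,L$, and let $N=|\mathcal M|$. For $u\in(0,1)^L$, let $g(u)$ be the unique root $t$ of

$$\frac1N\sum_{M\in\mathcal M}DE\Big(t-\sum_{j\in M}DE^{-1}(u_j)\Big)=u_1.\tag{4.1}$$

Define

$$C(u)=G(g(u)),\qquad G=\frac1N\sum_{M\in\mathcal M}DE_{|M|+1},\tag{4.2}$$

with any monotone extension to the boundary. For independent studies $N=1$, and (4.2) is precisely $H_{DE}$.

THEOREM 4.2. *Fix a design.*

(a) *If study 1 is isolated, the rule (4.2) is exact. It has slope $\nu_0(s)$ at every $y\ne\theta_0$ where the inputs have positive finite slopes $s$.*

(b) *Suppose no study is isolated, and let $K>1$ and $y<\theta_0$. For every sequence of exact rules there are exact models with positive slopes at $y$ and $\max_js_j=K$, in which $\liminf_n-n^{-1}\log H_c(y)\le1$ almost surely.*

In case (b), every exact rule can be arbitrarily less efficient than the best single study. Every positive vector $s$ occurs as the slopes of some exact models (see the start of the Appendix). The two theorems therefore show that *an exact rule can match $H_{LP}$ at all positive finite input slopes if and only if some study is isolated and $\nu=\nu_0$.*

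**5. Examples.** In both examples there are $n$ independent $N(\theta_0,1)$ observations. Study $j$ uses $k$ of them, with mean $\bar Y_j$, and reports $H_j(y)=\Phi(\sqrt k(y-\bar Y_j))$. The CD based on all the data has slope $\varepsilon^2/2$ at $\theta_0\pm\varepsilon$.

5.1. *Three shared databases.* Divide the data equally among three databases, and let the studies form the triangle of Example 2.2. Then $s_j=\varepsilon^2/3$. No exact rule has a larger slope, and neither does any rule valid under arbitrary dependence. Applying $H_{DE}$ would give $\varepsilon^2$, which shows by Corollary 3.2 that it is not valid here. The slope of $H_{LP}$ is $\varepsilon^2/2$, that of the pooled data.

5.2. *Splitting a large data set into overlapping pieces.* Suppose every observation belongs to the same number of studies. Then $W=n/k$, and the weights $w_j=n/(kL)$ are feasible. Since $\Phi(-x)\le e^{-x_+^2/2}$, Jensen's inequality gives $A^-(y)\ge n(\bar Y-y)_+^2/2$, where $\bar Y$ is the overall mean. The same argument applies to $A^+$. Hence the tails of $H_{LP}$ decay at least at the pooled rate whenever $\log(1+L)=o(k)$. This covers, for instance, all $n$ cyclic windows of length $k$ when $k/\log n\to\infty$.

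## APPENDIX

Two constructions are used repeatedly.

*Switches.* Given $y$ and $x\in[0,\infty)^L$, take a minimizer $z$ in (2.1). Attach to each unit $b$ an independent switch that is on with probability $e^{-z_b}$. A study with any of its switches off replaces its curve by a fixed continuous distribution function equal to 1 at $y$. The switches of study $j$ are all on with probability at most $e^{-x_j}$, and all switches are on with probability $e^{-\nu(x)}$. This use of the dual program follows Friedgut and Kahn (1998).

*The models $P_x$.* Given $y<\theta_0$ and $x\in[0,\infty)^L$, let $V_1,\dots,V_L$ be independent uniforms, with $V_j$ attached to a unit of $B_j$. Let $H_j$ be the piecewise linear distribution function through

$$(y-1,0),\quad(y,\min\{V_j,e^{-x_j}\}),\quad(\theta_0,V_j),\quad(\theta_0+1,1).$$

This model is exact, and $A^-(y)\ge\nu(x)$. If $x=ns$ with all $s_j>0$, the Borel–Cantelli lemma gives $H_j(y)=e^{-ns_j}$ for all large $n$, almost surely.

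### A.1. Proofs in Section 3.

Fix $1<\mu\le W$. Put

$$\kappa=\frac{\mu(W-1)}{W(\mu-1)}\ge1,\qquad \eta(x)=x\log x.$$

For $w\in\mathcal W$, write $w_0=W-\sum_{j=1}^Lw_j\ge0$. For $a\in(0,\infty)^L$, define

$$\Psi(a)=\max_{w\in\mathcal W}\Big\{\sum_{j=1}^Lw_j\log a_j+\kappa w_0\log W-\kappa\sum_{j=0}^L\eta(w_j)\Big\}.\tag{A.1}$$

As in the usual proof of (2.2), we shall integrate out one unit at a time. The following lemma takes the place of Hölder's inequality.

LEMMA A.1. *Fix a unit $b$ and let $S=\{j:b\in B_j\}$. Let $a$ be a random vector in a compact subset of $(0,\infty)^L$, with $a_j$ nonrandom for $j\notin S$. Then $Ee^{\Psi(a)/\mu}\le e^{\Psi(Ea)/\mu}$.*

PROOF. By strict concavity, the maximizer $w$ in (A.1) is unique and continuous in $a$, so it is a random vector. Put

$$q=\frac{e^{\Psi(a)/\mu}}{Ee^{\Psi(a)/\mu}},\qquad\langle Y\rangle=E(qY),\qquad\operatorname{Ent}(Y)=\langle\eta(Y)\rangle-\eta(\langle Y\rangle).$$

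We use two standard facts about bounded $Y,Y'\ge0$. The log-sum inequality gives $\operatorname{Ent}(Y+Y')\le\operatorname{Ent}(Y)+\operatorname{Ent}(Y')$. Jensen's inequality under the density $qY/\langle Y\rangle$ gives, for $F$ bounded away from $0$ and $\infty$,

$$\langle Y\log(F/q)\rangle\le\langle Y\rangle\log EF+\operatorname{Ent}(Y).\tag{A.2}$$

Let $c=\sum_{j\in S}w_j\in[0,1]$. By the definition of $q$,

$$\mu\log Ee^{\Psi(a)/\mu}=\Big\langle\Psi(a)-\sum_{j\in S}w_j\log q-(\mu-c)\log q\Big\rangle.$$

Insert (A.1), and apply (A.2) with $(Y,F)=(w_j,a_j)$ for $j\in S$ and with $(Y,F)=(\mu-c,1)$. Since $\langle w\rangle\in\mathcal W$ is a candidate in the maximum defining $\Psi(Ea)$, we obtain

$$\mu\log Ee^{\Psi(a)/\mu}\le\Psi(Ea)+\sum_{j\in S}\operatorname{Ent}(w_j)+\operatorname{Ent}(\mu-c)-\kappa\sum_{j=0}^L\operatorname{Ent}(w_j).\tag{A.3}$$

The function $\zeta(x)=(\kappa-1)\eta(x)+\kappa\eta(W-x)-\eta(\mu-x)$ is convex on $[0,1]$, because

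$$\zeta''(x)=\frac{\kappa W}{x(W-x)}-\frac{\mu}{x(\mu-x)}=\frac{\mu(W-\mu)(1-x)}{(\mu-1)\,x(W-x)(\mu-x)}\ge0.$$

Also, $W-c$ is the sum of $w_j$ over $j\in S'=\{0,\dots,L\}\setminus S$. Jensen's inequality for $\zeta$ and subadditivity yield

$$\begin{aligned}\operatorname{Ent}(\mu-c)&\le(\kappa-1)\operatorname{Ent}(c)+\kappa\operatorname{Ent}(W-c)\\&\le(\kappa-1)\sum_{j\in S}\operatorname{Ent}(w_j)+\kappa\sum_{j\in S'}\operatorname{Ent}(w_j).\end{aligned}$$

Hence the right side of (A.3) is at most $\Psi(Ea)$. $\square$

PROOF OF THEOREM 3.3. Since $w_0\le W$ and $w_j\le1$ for $j\ge1$, we have $\Psi(a)\ge\max_w\sum_jw_j\log a_j$. By the log-sum inequality,

$$\Psi(1,\dots,1)=\kappa\max_w\Big\{w_0\log\frac W{w_0}+\sum_{j=1}^Lw_j\log\frac1{w_j}\Big\}\le\kappa W\ell.$$

Put $a_j=\min(f_j,K)+1/K$. Integrate $e^{\Psi(a)/\mu}$ over $Z_1,\dots,Z_m$ in turn, applying Lemma A.1 with the remaining units held fixed. This is legitimate because a partial expectation of $a_j$ still depends only on units in $B_j$. The result is

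$$Ee^{\Psi(a)/\mu}\le e^{\Psi(Ea)/\mu}\le(1+1/K)^{W/\mu}e^{\kappa W\ell/\mu}.$$

The left side dominates $E\max_w\prod_j\min(f_j,K)^{w_j/\mu}$. Since $\kappa W/\mu=(W-1)/(\mu-1)$, letting $K\to\infty$ proves (3.4). If $W=\mu=1$, then (3.4) holds with the exponent read as 1, because the maximum is at most $1+\sum_jf_j$.

For (3.5) we may assume $t>W$. Take $\rho=1-W/t$ and $f_j=(1-\rho)e^{\rho X_j}$, so that $Ef_j\le1$. On the event $\{\nu(X)\ge t\}$,

$$\max_w\sum_jw_j\log f_j\ge\rho t+W\log(1-\rho)=\tau(t)=:\tau.$$

Markov's inequality gives

$$P(\nu(X)\ge t)\le\exp\Big\{-\frac\tau\mu+\frac{W-1}{\mu-1}\,\ell\Big\}.$$

If $(W-1)\tau\le W^2\ell$, choose $\mu=W$. Otherwise choose $1/\mu=1-\sqrt{(W-1)\ell/\tau}$, which lies in $(1/W,1)$. Together with the trivial bound 1, these choices give the two cases of (3.1). $\square$

PROOF OF THEOREM 3.1. By symmetry it suffices to treat the left tail.

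(a) Fix input curves $F_1,\dots,F_L$ and let $c$ be the output at $y$. We may assume that $c<1/2$ and that all $x_j=-\log F_j(y)$ are finite. Apply the switches for $x$ to these nonrandom curves. In the resulting model each $H_j(y)$ is a $p$-variable. With probability at least $e^{-\nu(x)}$ the inputs are $F_1,\dots,F_L$. So for $c<\alpha<1/2$, validity gives

$$e^{-\nu(x)}\le P(H_c(y)\le\alpha)\le\alpha.$$

Now let $\alpha\downarrow c$.

(b) The function $R$ is continuous, nondecreasing and unbounded, with $R(0)=0$. Hence (3.5) implies

$$P\{R(A^-(y))\ge t\}\le e^{-t},\qquad t>0,\tag{A.4}$$

whenever all $H_j(y)$ are $p$-variables. If $H_{LP}(y)\le\alpha<1/2$, then (3.2) forces $R(A^-(y))\ge\log(1/\alpha)$. This proves validity.

Let $\xi$ be the larger of the two numbers $[R(A^\pm(\theta_0))-\log2]_+$. In an exact model, (A.4) and its analogue for $A^+$ give $P(\xi>t)\le e^{-t}$. For $y\le\theta_0$ we have $A^+(y)\le A^+(\theta_0)$. Since $DE(x)\le e^x/2$ for all real $x$,

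$$-\log H_{LP}(y)\ge\log2+[R(A^-(y))-\log2]_+-\xi\ge R(A^-(y))-\xi.$$

(c) We first check that $I(\tau;W,\ell)\ge\tau-2\sqrt{W\ell\tau}$. This is clear in the second case of (3.1), and also when $\tau\le\ell$. In the remaining case,

$$\tau-I(\tau;W,\ell)\le\frac{W-1}W\tau+\ell\le\sqrt{(W-1)\ell\tau}+\sqrt{\ell\tau}\le2\sqrt{W\ell\tau}.$$

Next, $1+\log z\le2\sqrt{z/e}\le2\sqrt{z\ell}$ for $z\ge1$. Thus $0\le t-\tau(t)\le2\sqrt{W\ell t}$ for $t>W$, and (c) follows. For $t\le W$, the right side of (c) is not positive. $\square$

PROOF OF COROLLARY 3.2. The upper bounds, including that for $H_{LP}$, follow from Theorem 3.1(a). By the Borel–Cantelli lemma, $\xi\le2\log n$ for all large $n$, almost surely. For $0<\delta<1$, part (c) gives $R(t)\ge(1-\delta)t-4W\ell/\delta$. Insert this in part (b), divide by $n$, use (3.3), and let $\delta\downarrow0$. The last assertion follows from the continuity and homogeneity of $\nu$. $\square$

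The next lemma shows that the exponent in (3.5) cannot be improved.

LEMMA A.2. *In the setting of Theorem 3.4, let $\delta>0$. For all large $n$ there are a design with $W\le W_*$ and $L\le e^{rn}$, and variables $X_j$ as in Theorem 3.3 taking finitely many values, such that*

$$P(\nu(X)\ge vn)\ge e^{-(I_*+\delta)n}.$$

PROOF. Put

$$r_2=\min\Big\{r,\frac{(W_*-1)v}{W_*^2}\Big\},\qquad r_1=r-r_2,\qquad \sqrt J=\sqrt v-\sqrt{(W_*-1)r_2}>0.$$

In both cases of the minimum, $(J-r_1)_+=I_*$. Choose $\beta\in(\sqrt J,\sqrt v)$ with $\beta^2<J+\delta/2$. Then choose $\gamma>\sqrt v$ with $(\gamma-\beta)^2<(W_*-1)r_2$.

For a small fixed $\sigma>0$, let

$$k=\Big\lfloor\frac{2n}{W_*\sigma^2}\Big\rfloor,\quad m=\lfloor W_*k\rfloor,\quad k_+=\Big\lceil\frac{k(1+\sigma\gamma)}2\Big\rceil,\quad m_+=\Big\lfloor\frac{m(1+\sigma\beta)}2\Big\rfloor.$$

Let $Z_1,\dots,Z_m$ be independent fair signs, and let $\mathcal T$ be the set of sign vectors with $m_+$ plus signs. Say that a set of $k$ units *fits* $z\in\mathcal T$ if it contains exactly $k_+$ plus signs of $z$. A uniformly random $k$-set fits $z$ with probability

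$$\pi=\binom k{k_+}\binom{m-k}{m_+-k_+}\Big/\binom m{m_+}.$$

Write $d(x)=\{\eta(1+x)+\eta(1-x)\}/2=x^2/2+O(x^4)$ and $\gamma'=(W_*\beta-\gamma)/(W_*-1)$. Stirling's formula gives

$$\begin{aligned}-\log P(Z\in\mathcal T)&=m\,d(\sigma\beta)+o(n)=n\{\beta^2+O(\sigma^2)\}+o(n),\\ -\log\pi&=k\,d(\sigma\gamma)+(m-k)\,d(\sigma\gamma')-m\,d(\sigma\beta)+o(n)\\&=n\Big\{\frac{(\gamma-\beta)^2}{W_*-1}+O(\sigma^2)\Big\}+o(n).\end{aligned}$$

Fix $\sigma$ so small that the two expressions in braces are below $J+\delta/2$ and $r_2$, respectively, and $\gamma^2/(1+\sigma\gamma)>v$.

Draw $L_2=\lfloor e^{r_2n}\rfloor$ independent uniform $k$-sets $B_j$. Call $z\in\mathcal T$ *good* if some $B_j$ fits it and each unit lies in at most a fraction $(1+\sigma\gamma)/W_*$ of the fitting sets. Conditionally on fitting, a set contains a given unit with probability $k_+/m_+$ or $(k-k_+)/(m-m_+)$. Both ratios have limits strictly below $(1+\sigma\gamma)/W_*$.

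The number of fitting sets, and the number of those containing a given unit, are binomial with variance at most $L_2\pi$. By Chebyshev's inequality, these $m+1$ counts are all within $(L_2\pi)^{3/4}$ of their means, except with probability at most $(m+1)(L_2\pi)^{-1/2}$. Here $m=O(n)$, while $L_2\pi$ grows exponentially. So each $z\in\mathcal T$ is good with probability tending to 1, uniformly in $z$. We may therefore fix sets $B_j$ for which at least half of $\mathcal T$ is good.

Let $X_j=(\sum_{b\in B_j}Z_b)_+^2/(2k)$. By Hoeffding's inequality, $e^{-X_j}$ is a $p$-variable. When $Z$ is good, spreading total weight $W_*/(1+\sigma\gamma)$ equally over the fitting sets gives a fractional packing. Hence, for large $n$,

$$\nu(X)\ge\frac{W_*}{1+\sigma\gamma}\cdot\frac{k\sigma^2\gamma^2}2\ge vn.$$

The probability that $Z$ is good is at least $p=e^{-(J+\delta/2)n}$ for large $n$.

Finally, take $L_1=\lfloor e^{r_1n}\rfloor$ independent copies of this experiment, and let unit $b$ consist of the $b$th signs of all the copies. There are $L_1L_2\le e^{rn}$ studies, each using $k$ units, so $W\le m/k\le W_*$. One good copy suffices for $\nu(X)\ge vn$. For large $n$, this has probability at least $\frac12\min(1,L_1p)\ge e^{-(I_*+\delta)n}$. $\square$

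PROOF OF THEOREM 3.4. (a) Here $\ell\le rn+\log2$ and $\tau(t)=t-O(\log t)$, uniformly in $n$. The function $I$ is continuous, monotone in each argument, and homogeneous of degree one in $(t,\ell)$. So $\liminf R(v'n)/n\ge I(v';W_*,r)$ for $0<v'<v$. Apply Theorem 3.1(b), recall that $\xi=O(\log n)$ almost surely, and let $v'\uparrow v$.

(b) Take the design and the vector $X$ of Lemma A.2. Generate the curves as in $P_x$ with $x=X$, using uniforms independent of $X$. This is a model for the design, and $P(H_j(y)\le\alpha)\le2\alpha$. Now apply the switches for $(\log2,\dots,\log2)$. Each $H_j(y)$ becomes a $p$-variable, and all switches are on with probability $2^{-W}$. Validity gives

$$2^{-W}\sum_xP(X=x)\,P_x(H_c(y)\le\alpha)\le\alpha,\qquad0<\alpha<\tfrac12.$$

Take $\alpha=2^{-W}n^{-2}e^{-(I_*+\delta)n}$. By Lemma A.2, some $x$ with $\nu(x)\ge vn$ satisfies $P_x(H_c(y)\le\alpha)\le n^{-2}$. Use this $P_x$ as the $n$th model and apply the Borel–Cantelli lemma. $\square$

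### A.2. Proofs in Section 4.

The first lemma uses the freedom to perturb independent inputs along shared units. Renou et al. (2019) make a related observation, that the triangle imposes no equality constraints on a joint law.

LEMMA A.3. *Let $C$ be exact and let $U_1,\dots,U_L$ be independent uniforms. Let $S$ be a nonempty set of studies, each of which shares a unit with another member of $S$. Then, for $\alpha\in[0,1]$ and bounded $\phi_j$ with $\int_0^1\phi_j=0$,*

$$E\Big[\mathbb 1\{C(U)\le\alpha\}\prod_{j\in S}\phi_j(U_j)\Big]=0.$$

PROOF. For each overlapping pair $e\subset S$, attach an independent fair sign $\omega_e$ to a shared unit. For $j\in S$, put $\chi_j=\prod_{e\ni j}\omega_e$. Then $E\chi_j=0$ and $\prod_{j\in S}\chi_j=1$.

Given the signs, draw the inputs at $\theta_0$ independently, with density $1+\delta\chi_j\phi_j$ for $j\in S$ and density 1 otherwise. For small $\delta$ these are densities, and each input is marginally uniform. Exactness gives

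$$E\Big[\mathbb 1\{C(U)\le\alpha\}\prod_{j\in S}\{1+\delta\chi_j\phi_j(U_j)\}\Big]=\alpha,$$

where $U$ is independent of the signs. The left side is a polynomial in $\delta$, so its coefficient of $\delta^{|S|}$ vanishes. $\square$

PROOF OF THEOREM 4.1. The second inequality is the first applied to $1-C(1-u)$. For $L=1$ the first follows from $C(u)=P\{C(U)\le C(u)\}\ge u$. So let $L\ge2$ and assume all $u_j>0$. Put $\alpha=C(u)$, $p_j=u_j/L$ and

$$\psi(S)=L^{-|S|}\min_{M\subset S}\prod_{j\in M}u_j,$$

where the minimum is over matchings.

We build Bernoulli variables with these moments by inclusion–exclusion, in the manner of Shearer (1985). For $j\notin T$ we have $\psi(T\cup\{j\})\le\psi(T)/L$. Hence the sum of $\psi(T)$ over $T\supset S$ with $|T\setminus S|=i$ is nonincreasing in $i$, and therefore

$$\sum_{T\supset S}(-1)^{|T\setminus S|}\psi(T)\ge0\qquad\text{for every }S.$$

By Möbius inversion and $\psi(\emptyset)=1$, these numbers form the law of a vector $Y\in\{0,1\}^L$ with $E\prod_{j\in S}Y_j=\psi(S)$. Take $Y$ independent of $U$.

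Let $\phi_j(x)=(\mathbb 1\{x\le p_j\}-p_j)/\{p_j(1-p_j)\}$. Then $1+(Y_j-p_j)\phi_j$ is the uniform density on $[0,p_j]$ if $Y_j=1$, and on $(p_j,1]$ if $Y_j=0$. Since $C\le\alpha$ on $\prod_j[0,p_j]$,

$$\begin{aligned}\psi(\{1,\dots,L\})&\le E\Big[\mathbb 1\{C(U)\le\alpha\}\prod_j\{1+(Y_j-p_j)\phi_j(U_j)\}\Big]\\&=\sum_SE\Big[\prod_{j\in S}(Y_j-p_j)\Big]\,E\Big[\mathbb 1\{C(U)\le\alpha\}\prod_{j\in S}\phi_j(U_j)\Big].\end{aligned}$$

Consider a nonempty $S$. If some $j\in S$ overlaps no other member of $S$, then $\psi(T\cup\{j\})=p_j\psi(T)$ for all $T\subset S\setminus\{j\}$, so the first factor is zero. Otherwise the second factor is zero by Lemma A.3. Only the term $S=\emptyset$ remains, and it equals $\alpha$. $\square$

PROOF OF THEOREM 4.2. (a) By (4.1), $g$ is continuous and nondecreasing. In an exact model, write $U_j=H_j(\theta_0)$. Then $U_1$ is independent of $(U_2,\dots,U_L)$, and the $U_j$ within a matching are independent. The event $\{g(U)\le t\}$ says that $U_1$ is at most the left side of (4.1). Therefore

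$$P\{g(U)\le t\}=\frac1N\sum_{M\in\mathcal M}E\,DE\Big(t-\sum_{j\in M}DE^{-1}(U_j)\Big)=G(t),$$

which proves exactness.

Let $y<\theta_0$ and $u_j=H_j(y)$. The slopes are positive, so eventually all $u_j\le1/(2N)$. Each summand in (4.1) is at most $Nu_1$, and hence

$$g(u)\le\log(2Nu_1)+\sum_{j\in M}\log(2u_j)\qquad\text{for every }M\in\mathcal M.$$

Thus $g(u)\le-n\nu_0(s)+o(n)$. Chernoff's bound gives $G(-t)=O(e^{-\rho t})$ for each $\rho\in(0,1)$. So the slope is at least $\nu_0(s)$, and Theorem 4.1 gives equality. The right tail follows from $C(1-u)=1-C(u)$.

(b) Let $C_n$ be the $n$th rule, and put

$$J_0=[\tfrac12e^{-n/(2L)},\,e^{-n/(2L)}],\qquad J_1=[\tfrac12e^{-Kn},\,e^{-Kn}].$$

For a set $T$ of studies, let $Q_T$ be the box with side $J_1$ for $j\in T$ and side $J_0$ otherwise. Let $f(T)$ be the fraction of the volume of $Q_T$ on which $C_n\le e^{-n}$.

Apply Lemma A.3 with $S=\{1,\dots,L\}$, taking each $\phi_j$ to be the uniform density on $J_0$ minus that on $J_1$. This gives

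$$\sum_T(-1)^{|T|}f(T)=0.$$

By Theorem 4.1, $C_n\ge(2L)^{-L}e^{-n/2}$ on $Q_\emptyset$, so $f(\emptyset)=0$ for large $n$. If $f(T)=1$ for all nonempty $T$, the sum would be $-1$. Hence some nonempty $T$ has $f(T)<1$, and by monotonicity $C_n>e^{-n}$ at the upper corner of $Q_T$.

One such $T$ occurs for infinitely many $n$. Put $s_j=K$ for $j\in T$ and $s_j=1/(2L)$ otherwise. In the models $P_{ns}$, the vector $(H_j(y))_j$ equals that upper corner for all large $n$, almost surely. Therefore $H_c(y)>e^{-n}$ infinitely often. $\square$
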